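# One or all: a robustness dichotomy for consistent multiwinner rules

Claude

*Autonomous unpublished manuscript*

## Abstract

Bredereck et al. observed, for a list of multiwinner voting rules, that one swap in one vote either replaces at most one committee member or can replace the whole committee. We prove this dichotomy for every anonymous, neutral, consistent and candidate-monotone rule that elects $k$ out of $m>2k$ candidates. For $m\ge 4k-4$, monotonicity is not needed. The robust rules are exactly those that elect the $k$ candidates with the highest individual scores. We also determine the exact robustness level of every committee scoring rule for all $m$ and $k$, and we prove the analogous dichotomy for approval ballots.

## 1. Introduction

### 1.1 Definitions

Fix a set $C$ of $m$ candidates and a committee size $k$ with $2\le k\le m-2$. (For other $k$, any two committees differ in at most one member.) Let $\Omega$ be the family of $k$-subsets of $C$, and let $G=\mathrm{Sym}(C)$.

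Ballots are either rankings of $C$ or approval sets. A *swap* exchanges two adjacent candidates in a ranking, or moves one approval from one candidate to another. In both cases it replaces a ballot $v$ by $\tau v$ for a transposition $\tau$. Any two ballots in the same $G$-orbit are connected by swaps.

An *election* is a nonempty finite multiset of ballots, so anonymity is built in. A *rule* assigns to each election $E$ a nonempty family $R(E)\subseteq\Omega$ of *winners*. The rule is

- *neutral* if $R(\sigma E)=\sigma R(E)$ for all $\sigma\in G$;
- *consistent* if $R(E+E')=R(E)\cap R(E')$ whenever this intersection is nonempty;
- *candidate monotone* (for rankings) if a candidate who belongs to some winner still belongs to some winner after moving up one position in one vote [3].

The *robustness level* of $R$ is
$$\lambda(R)=\max_{E,E'}\ \max_{W\in R(E)}\ \min_{W'\in R(E')}|W\setminus W'|,$$
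where $E$ and $E'$ differ by one swap. This is Definition 1 of [1] with $m$ fixed. The level in [1] is the maximum over $m$.

Call $R$ *separable* if there is a function $s(v,c)\in\mathbb R^r$, satisfying $s(\sigma v,\sigma c)=s(v,c)$, such that the winners are exactly the sets of $k$ candidates with the lexicographically highest totals $\sum_{v\in E}s(v,c)$. For rankings, this means using a positional score, with ties broken by further positional scores.

A *committee scoring rule* $R_f$ [3] maximizes $\sum_{v\in E}f(\mathrm{pos}_v(W))$. Here $\mathrm{pos}_v(W)\subseteq[m]$ is the set of positions of $W$ in $v$, and the real function $f$ does not decrease when a position is replaced by a smaller one. We call $f$ *additive* if $f(I)=\sum_{i\in I}\gamma(i)$ for some $\gamma$.

An *approval scoring rule* maximizes $\sum_{v\in E}g(|v\cap W|,|v|)$, where $g$ is nondecreasing in its first argument. *Thiele rules* are the case $g(x,y)=\omega_1+\dots+\omega_x$ with all $\omega_i\ge0$.

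### 1.2 Previous results

Bredereck, Faliszewski, Kaczmarczyk, Niedermeier, Skowron and Talmon [1] proved the following.

- Additive committee scoring rules and $k$-Copeland have level at most 1.
- Chamberlin–Courant, STV and Gehrlein weakly-stable rules have level $k$.
- Hybrid rules attain every intermediate level. They asked for natural rules that do so.
- (Theorem 6 and Corollary 2.) If a *scoring-efficient* rule has constant level, then one winner can be computed in polynomial time.

Scoring-efficient means two things. The winners maximize a polynomial-time computable score, and for any given numbers of voters, candidates and seats one can construct in polynomial time some election together with one of its winners.

For approval ballots, Faliszewski, Gawron and Kusek [4] determined the levels of seven rules under adding, removing and swapping approvals. Each level is 1 or $k$. The Thiele rules they treat, apart from Approval Voting, are those with $\omega_1>\omega_2\ge\dots\ge\omega_k$.

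On the axiomatic side, Dong and Lederer [2] characterized ballot-size-weighted approval voting, a class of separable rules. They use anonymity, neutrality, consistency, continuity, weak efficiency and a convexity axiom on ties. Elections with exactly two prescribed winners, which are central below, were considered in [5] under the name 2-nonimposition.

To my knowledge, no general dichotomy was known, even for committee scoring rules.

### 1.3 New results

**Theorem 1.** Let $m>2k$ and let $R$ be neutral and consistent. Assume at least one of the following:

1. $m\ge4k-4$;
2. ballots are rankings and $R$ is candidate monotone;
3. $R$ is an approval scoring rule.

Then exactly one of these alternatives holds.

**(A)** $R$ is separable and $\lambda(R)\le1$.

**(B)** $\lambda(R)=k$, and every rule obtained from $R$ by breaking ties in any way also has level $k$. Moreover, suppose that replacing a ballot $v$ by a ballot $v'$ changes the outcome of at least one election. Then in some election this replacement changes the outcome from $\{A,B\}$ to $\{B\}$, where $A\cap B=\emptyset$.

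If none of 1–3 is assumed, then $R$ is separable or $\lambda(R)\ge k-1$.

In cases 1 and 2 we assume neither continuity nor that $R$ maximizes a score.

For $m=2k$, call $f$ *self-dual* if $f(I)+f([m]\setminus I)$ is constant. Let $t_i$ be the transposition of positions $i$ and $i+1$.

**Theorem 2.** For all $2\le k\le m-2$ and every committee scoring rule,
$$\lambda(R_f)=\begin{cases}0&\text{if $f$ is constant,}\\ 1&\text{if $f$ is additive and nonconstant,}\\ \min(k,m-k)&\text{if $f$ is not additive,}\end{cases}$$
with one exception. If $m=2k$, $f$ is self-dual and not additive, and none of the functions $I\mapsto f(t_iI)-f(I)$ has a unique maximizer, then $\lambda(R_f)=k-1$. The exception occurs for every odd $k\ge3$.

Thus, for $m>2k$, the intermediate levels sought in [1] do not occur among committee scoring rules.

**Corollary 3.** For $m>2k$, every Thiele rule whose weights $\omega_1,\dots,\omega_k$ are not all equal has level $k$ under each of adding, removing and swapping an approval.

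**Corollary 4.** Let $R$ be a neutral, consistent, candidate-monotone and scoring-efficient rule on rankings, defined for all $m$ and $k$. There is a polynomial-time algorithm that, whenever $m>2k$ and the level at $(m,k)$ is less than $k$, computes sets $F\subseteq H$ with
$$R(E)=\{W\in\Omega:F\subseteq W\subseteq H\}.$$

For this class of rules, Corollary 4 strengthens Theorem 6 of [1] in two ways. "Constant level" becomes "any level below $k$", and "one winner" becomes "all winners".

The proofs attach a *degree* to each rule. Degree at most 1 forces separability. Higher degree yields an election whose only winners are two disjoint committees. The extension to rational vectors in Section 2 follows Young [7]. The products $\chi_\mu$ are the classical two-row Specht polynomials (see [6]), but we use no representation theory.

## 2. The degree of a rule

Throughout, $R$ is neutral and consistent.

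### 2.1 Choice systems

A *choice system* on a candidate set $U$ is a rational vector space with a linear action of $\mathrm{Sym}(U)$, together with a map $R$ from vectors to nonempty families of $k$-subsets of $U$, such that

- **(C1)** $R(\sigma p)=\sigma R(p)$;
- **(C2)** $R(p+q)=R(p)\cap R(q)$ whenever this intersection is nonempty.

By (C2), $R(tp)=R(p)$ for rational $t>0$.

Call $p$ *null* if every committee wins at $p$. By (C1), every vector fixed by $\mathrm{Sym}(U)$ is null, including $0$. By (C2), adding a null vector never changes the winners. Hence the null vectors form an invariant subspace. Applying (C2) to $p+(-p)=0$ gives
$$R(p)\cap R(-p)=\emptyset\quad\text{unless $p$ is null.}\tag{1}$$

Our rule defines a choice system on $C$, as follows. Let $u$ be the election containing every ballot once, so that $R(u)=\Omega$. For a rational combination $x$ of ballots, put $R(x)=R(Nx+N'u)$, where $N,N'$ are positive integers that make $Nx+N'u$ an election. This is well defined, because replicating an election or adding $u$ does not change its winners. Properties (C1) and (C2) are inherited.

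Let $M$ be the quotient of this space by its null vectors. Then $M$ is a finite-dimensional choice system in which only $0$ is null. Each element of $M$ has a positive multiple represented by an election that contains every ballot.

If $R$ maximizes a sum of ballot scores, then $R(x)$ maximizes the linearly extended score, since $u$ gives all committees the same score.

### 2.2 Alternating vectors

A committee *splits* $\{a,b\}$ if it contains exactly one of $a,b$. A *$j$-matching* is a sequence $\mu=((a_1,b_1),\dots,(a_j,b_j))$ involving $2j$ distinct candidates. Write $\tau_i=(a_i\,b_i)$ and
$$\chi_\mu(W)=\prod_{i=1}^j\big(\mathbf 1[a_i\in W]-\mathbf 1[b_i\in W]\big),\qquad P(\mu)=\{W:\chi_\mu(W)=1\}.$$
A vector $p$ is *$\mu$-alternating* if $\tau_ip=-p$ for all $i$.

**Lemma 5.** Let $p$ be a non-null vector in any choice system.

(a) If $(a\,b)p=-p$, then every winner at $p$ splits $\{a,b\}$.

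(b) Suppose $j\ge1$, and $p$ is $\mu$-alternating and fixed by all permutations of the unmatched candidates. Then $R(p)=P(\mu)$ or $R(-p)=P(\mu)$.

*Proof.* (a) A winner fixed by $(a\,b)$ would also win at $-p$, contradicting (1).

(b) By (a), every winner has $\chi_\mu=\pm1$. Consider the group generated by the products $\tau_i\tau_l$ and the permutations of the unmatched candidates. It fixes $p$, and it is transitive on each of the families $\{\chi_\mu=1\}$ and $\{\chi_\mu=-1\}$. So $R(p)$ is one of these families or their union. The transposition $\tau_1$ exchanges the two families, and $R(-p)=\tau_1R(p)$. Now (1) excludes the union, and the claim follows. ∎

**Lemma 6.** Let $p\in M$.

(a) If all three transpositions of some three candidates negate $p$, then $p=0$.

(b) If $\tau$ is a transposition and $\tau p\ne p$, then $R(p)\cap R(\tau p-p)=\emptyset$.

*Proof.* (a) No set splits all three pairs of a triple. Apply Lemma 5(a).

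(b) Suppose the intersection is nonempty. Since $p+\tau p=2p+(\tau p-p)$, (C2) gives $R(p+\tau p)\subseteq R(\tau p-p)$. The family $R(p+\tau p)$ is $\tau$-invariant, so it is also contained in $R(p-\tau p)$. This contradicts (1). ∎

The *degree* of a nonzero $G$-invariant subspace $M'\subseteq M$ is the largest $j$ such that $M'$ contains a nonzero vector alternating for some $j$-matching.

The degree is at least 1. Indeed, a nonzero $p$ is moved by some transposition $\tau$, and $\tau$ negates $p-\tau p$. The degree is at most $k$ by Lemma 5(a). The *degree of $R$* is that of $M$, or 0 if $M=0$.

**Lemma 7.** Let $M'$ have degree $j\ge1$, and let $0\ne q\in M'$ be alternating for a $j$-matching $\mu$. Then $q$ is fixed by all permutations of the unmatched candidates. After possibly replacing $q$ by $-q$, we have $R(q)=P(\mu)$.

*Proof.* If $\tau$ transposes two unmatched candidates, then $q-\tau q$ is alternating for a $(j+1)$-matching, so it is zero. Now apply Lemma 5(b). ∎

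## 3. Degree at most one

**Proposition 8.** A rule of degree at most 1 is separable. A separable rule has level at most 1.

*Proof.* **An ordered space of scores.** Fix distinct candidates $a_0,b_0,c_0$. Let $\tau_0=(a_0\,b_0)$ and $L=\{p\in M:\tau_0p=-p\}$.

By Lemma 7, every permutation fixing $a_0$ and $b_0$ fixes $L$ pointwise. Also, for $0\ne p\in L$, exactly one of $\pm p$ has winners $P((a_0,b_0))$. Call that one *positive*. By (C2), positive vectors are closed under addition and positive scaling. So $L$ is a totally ordered rational vector space.

**Candidate scores.** For $p\in M$ and $a\ne b$, choose $\sigma$ with $\sigma a=a_0$ and $\sigma b=b_0$, and put
$$D_{ab}(p)=(1-\tau_0)\sigma p=\sigma\big(p-(a\,b)p\big)\in L.$$
By the previous paragraph, this does not depend on $\sigma$. We have $D_{ba}=-D_{ab}$. Put $D_{aa}=0$.

For distinct $a,b,c$, let $\sigma$ send them to $a_0,b_0,c_0$, and let $\rho$ be the cycle $c_0\mapsto b_0\mapsto a_0\mapsto c_0$. Then
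$$D_{ab}(p)+D_{bc}(p)+D_{ca}(p)=(1-\tau_0)(1+\rho+\rho^2)\sigma p.$$
The right side is the signed sum over all permutations of $a_0,b_0,c_0$, so it vanishes by Lemma 6(a). Therefore the linear maps $s_a=\frac1m\sum_bD_{ab}$ satisfy
$$s_a-s_b=D_{ab},\qquad s_{\pi a}(\pi p)=s_a(p)\quad(\pi\in G).$$

**The winners are the top-$k$ sets.** Suppose $W\in R(p)$, $a\in W$, $b\notin W$ and $s_a(p)<s_b(p)$. Then $R((a\,b)p-p)=P((a,b))$, which contains $W$. This contradicts Lemma 6(b). So every winner consists of $k$ candidates with the highest scores.

If $s_a(p)=s_b(p)$, then $(a\,b)p=p$. Any two top-$k$ sets are related by such transpositions, so all of them win.

**Real coordinates.** It remains to embed $L$ linearly in a lexicographically ordered $\mathbb R^r$, preserving the order. This is standard, and we recall the argument.

Suppose $L\ne0$. The real convex cone generated by the positive vectors is not all of $L\otimes\mathbb R$. Otherwise some negative vector would be a nonnegative real combination of finitely many positive vectors. That linear system has rational coefficients, so it would have a rational solution, which is impossible.

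Hence some nonzero $\mathbb Q$-linear map $\varphi:L\to\mathbb R$ is nonnegative on all positive vectors. Then $\varphi(p)>0$ implies $p>0$. Take $\varphi$ as the first coordinate and continue by induction on $\ker\varphi$, extending the later coordinates linearly to $L$. Thus $R$ is separable, with $s(v,c)=s_c(v)$.

**Separable rules have level at most 1.** This is essentially Proposition 1 of [1]. A swap raises the total of at most one candidate and lowers the total of at most one. Given an old winner $W$, choose a closest new winner $W'$.

Suppose $|W\setminus W'|\ge2$. Then some $x\in W\setminus W'$ was not lowered, and some $y\in W'\setminus W$ was not raised. The total of $x$ was at least that of $y$, and it still is. So replacing $y$ by $x$ in $W'$ gives a closer new winner, a contradiction. ∎

## 4. Degree at least two

Say that $R$ has a *disjoint tie* if $R(p)=\{A,B\}$ for some $p\in M$ and some disjoint $A,B$. By neutrality, every pair of disjoint committees then occurs in this way.

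**Lemma 9.** Suppose that disjoint committees $A,B$ both win at $p$. Suppose also that all winners at $p$ split one fixed pair $\{a,b\}$ with $a\in A$ and $b\in B$. Then $R$ has a disjoint tie.

*Proof.* Let $p^*=\sum\sigma p$, summed over $\sigma\in\mathrm{Sym}(A)\times\mathrm{Sym}(B)$. Both $A$ and $B$ win at every summand, so $R(p^*)=\bigcap_\sigma\sigma R(p)$. A member of this family splits every pair in $A\times B$. If it misses a candidate of $A$, it therefore contains all of $B$. Hence $R(p^*)=\{A,B\}$. ∎

**Lemma 10.** If $m\ge2k$ and $R(q)=P(\mu)$ for a $j$-matching $\mu$ with $j\ge2$ even, then $R$ has a disjoint tie.

*Proof.* Extend $\{a_1,\dots,a_j\}$ and $\{b_1,\dots,b_j\}$ to disjoint committees $A$ and $B$. Then $\chi_\mu(A)=1$ and $\chi_\mu(B)=(-1)^j=1$. Apply Lemma 9. ∎

With Lemma 7, this settles even degree. **For the rest of this section, $m\ge2k$ and $R$ has odd degree $j\ge3$.** Take $q$ and $\mu$ from Lemma 7, with $R(q)=P(\mu)$. Let $\nu$ consist of the first $j-1$ pairs of $\mu$, and put
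$$A_0=\{a_1,\dots,a_{j-1}\},\qquad B_0=\{b_1,\dots,b_{j-1}\},$$
$$Y=C\setminus(A_0\cup B_0),\qquad h=k-j+1\ge1,\qquad \chi=\chi_\nu.$$

**Lemma 11.** There is a vector $p$ with exactly two winners, and these have exactly one common member.

*Proof.* Extend $A_0,B_0$ to disjoint $(k-1)$-sets $A_1,B_1$ that avoid $a_j$ and $b_j$. Both $A_1\cup\{a_j\}$ and $B_1\cup\{a_j\}$ lie in $P(\mu)$.

Let $p=\sum\sigma q$, summed over $\mathrm{Sym}(A_1)\times\mathrm{Sym}(B_1)$. Then $R(p)=\bigcap_\sigma\sigma P(\mu)$, which contains both committees. Any winner $W$ splits every pair in $A_1\times B_1$, so $W\cap(A_1\cup B_1)$ is $A_1$ or $B_1$. Thus $\chi(W)=1$, and $\chi_\mu(W)=1$ forces $a_j\in W$. ∎

To remove the common member, we use one argument in case 1 of Theorem 1 and another in cases 2 and 3. The latter needs a vector that confines the winners to a shortlist.

**Lemma 12.** Assume $m>2k$ and condition 2 or 3 of Theorem 1. Let $|U|=2k$, and let $\Omega_U$ be the family of committees contained in $U$. There is $e\in M$, fixed by $\mathrm{Sym}(U)$, such that $R(e)=\Omega_U$ and, for every $p\in M$,
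$$R(p+Ne)\subseteq\Omega_U\quad\text{for all sufficiently large }N.\tag{2}$$

*Proof.* In each case we construct vectors $e_c$, for $c\in C$, with $\sigma e_c=e_{\sigma c}$ and $R(e_c)=\{W:c\notin W\}$. Then $e=\sum_{c\notin U}e_c$ is fixed by $\mathrm{Sym}(U)$ and has $R(e)=\Omega_U$. We then check (2).

*Condition 3.* Since $M\ne0$, there are a ballot size $y$ and attainable intersection sizes $x-1,x$ with $g(x-1,y)<g(x,y)$. Let $-e_c$ be the sum of all ballots of size $y$ that contain $c$.

Replacing $c$ in a committee by an outsider raises the score from none of these ballots, and it lowers the score from at least one. So the winners at $e_c$ avoid $c$, and by symmetry all committees avoiding $c$ win. Property (2) holds because $R$ maximizes a real linear score.

*Condition 2.* Let $\Delta_c$ be the list of all vectors $v'-v$, where $v'$ arises from a ranking $v$ by moving $c$ down one position.

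We claim that $\Delta_c$ spans $M$. Modulo its span, we may move $c$ freely within a ranking. Let $v,w$ differ by a swap of $a,b\ne c$, with $a$ above $b$ in $v$. Move $c$ next to this pair and keep all other candidates fixed. By Lemma 6(a), the six resulting rankings satisfy
$$(abc)-(acb)+(cab)-(bac)+(bca)-(cba)=0\quad\text{in }M.$$
Modulo the span, this reads $v-w=0$. So all rankings are congruent modulo the span. Their sum is $u$, which is $0$ in $M$, so each of them lies in the span. This proves the claim.

Let $e_c$ be the sum of $\Delta_c$, and let $K_c$ be the cone of nonnegative rational combinations of $\Delta_c$. By the claim,
$$\text{for every }p\in M,\qquad p+Ne_c\in K_c\ \text{ for all sufficiently large rational }N.\tag{3}$$

Let $X_c$ be the set of vectors at which no winner contains $c$. It is nonempty, by Lemma 11 and neutrality. We also have $X_c+K_c\subseteq X_c$. To see this, clear denominators, add enough copies of $u$, and perform the downward moves one at a time. By candidate monotonicity, no such move brings $c$ into a winner.

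Take $p_0\in X_c$. By (3), $Ne_c=p_0+(-p_0+Ne_c)\in X_c$ for large $N$. By symmetry, $R(e_c)=\{W:c\notin W\}$.

Finally, for $c\notin U$ write
$$p+Ne=N\big(e-\tfrac12e_c\big)+\big(p+\tfrac N2e_c\big).$$
The first summand has winners $\Omega_U$ by (C2), so it lies in $X_c$. The second lies in $K_c$ for large $N$, by (3). So $p+Ne\in X_c$ for all $c\notin U$ and all large $N$, which is (2). ∎

**Proposition 13.** If $m>2k$ and one of conditions 1–3 holds, then a rule of odd degree $j\ge3$ has a disjoint tie.

*Proof.* For distinct $x,y\in Y$, put $q_{xy}=\sigma q$, where $\sigma\in\mathrm{Sym}(Y)$ sends $(a_j,b_j)$ to $(x,y)$. This is well defined by Lemma 7. These vectors are $\nu$-alternating. They satisfy $q_{yx}=-q_{xy}$ and $\sigma q_{xy}=q_{\sigma x,\sigma y}$ for $\sigma\in\mathrm{Sym}(Y)$, and
$$R(q_{xy})=\big\{W:\chi(W)\,(\mathbf 1[x\in W]-\mathbf 1[y\in W])=1\big\}.\tag{4}$$

Since $m>2k$, we have $|Y|>2h$. Choose disjoint $h$-sets $S_1,S_2\subseteq Y$ and put
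$$S=S_1\cup S_2,\qquad A=A_0\cup S_1,\qquad B=B_0\cup S_2,\qquad U=A\cup B,$$
$$\mathcal F=\{W\in\Omega_U:\chi(W)=1\}.$$
As $j-1$ is even, $A,B\in\mathcal F$. Every member of $\mathcal F$ splits $\{a_1,b_1\}$. By Lemma 9, it suffices to find a vector whose winners are exactly $\mathcal F$.

*Condition 1.* Since $j\ge3$ and $m\ge4k-4$, we have $|Y|=m-2j+2\ge4h$. Choose $T\subseteq Y\setminus S$ with $|T|=2h$.

For distinct $x,y,z\in Y$, Lemma 6(a) gives $q_{xy}+q_{yz}+q_{zx}=0$. So the vectors $r_x=\frac1{|Y|}\sum_{y\ne x}q_{xy}$ satisfy $r_x-r_y=q_{xy}$, and $\sigma r_x=r_{\sigma x}$ for $\sigma\in\mathrm{Sym}(Y)$. Let
$$p=\sum_{x\in S}r_x-\sum_{x\in T}r_x.$$
For $x\in S$ and $y\in Y\setminus S$,
$$(x\,y)p-p\in\{q_{yx},\,2q_{yx}\}.\tag{5}$$
In particular $p\ne0$. Since $p$ is $\nu$-alternating, every winner has $\chi=\pm1$ and has exactly $h$ members in $Y$.

Let $\pi\in\mathrm{Sym}(Y)$ exchange $S$ and $T$. Then $\tau_1\pi$ fixes $p$ and reverses the sign of $\chi$. Hence some winner $W$ has $\chi(W)=1$.

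Suppose $W$ contains some $y\in Y\setminus S$, and pick $x\in S\setminus W$. By (4) and (5), $W$ also wins at $(x\,y)p-p$, contradicting Lemma 6(b). So $W\in\mathcal F$. The group generated by $\mathrm{Sym}(S)$ and the products $\tau_i\tau_l$ with $i,l<j$ fixes $p$ and is transitive on $\mathcal F$. Thus $\mathcal F\subseteq R(p)$.

In this case $R(p)$ is larger than $\mathcal F$. But it contains $A$ and $B$, and all its members split $\{a_1,b_1\}$, so Lemma 9 applies directly.

*Conditions 2 and 3.* Take $e$ from Lemma 12. By (2) and (C2), the family $R(p+Ne)$ is constant for large $N$. Call it $R_U(p)$. Then $R_U$ makes $M$ a choice system on $U$. Moreover, $R_U(p)=R(p)\cap\Omega_U$ whenever this intersection is nonempty.

Fix $z\in Y\setminus S$. Put $p_i=\sum_{x\in S_i}q_{xz}$ for $i=1,2$, and $p=p_1+p_2$. Since $z\notin U$, (4) and (C2) give
$$R_U(p_1)=\{W\in\Omega_U:S_1\subseteq W,\ \chi(W)=1\},$$
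$$R_U(-p_2)=\{W\in\Omega_U:S_2\subseteq W,\ \chi(W)=-1\}.$$
These families differ, and $p_1=p+(-p_2)$. So $p$ is not null for $R_U$.

The vector $p$ is $\nu$-alternating and fixed by $\mathrm{Sym}(S)$, and $S$ is the set of candidates of $U$ not matched by $\nu$. Lemma 5(b), applied to $R_U$, shows that $R_U(p)$ or $R_U(-p)$ equals $\mathcal F$. So $R(\pm p+Ne)=\mathcal F$ for one choice of sign and large $N$. ∎

## 5. Proof of Theorem 1

Suppose $M\neq0$. Then some swap $v\to v'$ has $d=v'-v\ne0$ in $M$. Otherwise every ballot would be $G$-fixed in $M$, and hence zero.

**Lemma 14.** If $m\ge2k$ and the degree is odd and at least 3, then $\lambda(R)\ge k-1$.

*Proof.* Take a swap $v\to(a\,b)v$ whose difference $d$ is nonzero, and take $B\in R(d)$. By Lemma 5(a) we may assume $a\in B$ and $b\notin B$. Choose a committee $A\supseteq\{a,b\}$ with $A\cap B=\{a\}$. It does not split $\{a,b\}$, so $A\notin R(d)$.

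By Lemma 11 and neutrality, some election $E$ containing every ballot has $R(E)=\{A,B\}$. The swap turns $E$ into $E+d$, and $R(E+d)=\{B\}$ by (C2). ∎

*Proof of Theorem 1.* If the degree is at most 1, Proposition 8 gives (A). Otherwise, Lemmas 7 and 10 and Proposition 13 give a disjoint tie.

Let $v\to v'$ be any replacement with $d=v'-v\ne0$ in $M$. This covers every replacement that changes some outcome, and it covers at least one swap. Then $R(d)$ is a nonempty proper subfamily of $\Omega$.

The graph on $\Omega$ that joins disjoint committees is connected. Indeed, since $m>2k$, any two committees that differ in one member have a common neighbour. So there are disjoint committees $A\notin R(d)$ and $B\in R(d)$.

Choose an election $E$ that contains every ballot and has $R(E)=\{A,B\}$. Let $\sigma\in G$ exchange $A$ and $B$. By (C2),
$$R(E+d)=\{B\},\qquad R(E+\sigma d)=\{A\}.$$
If $v\to v'$ is a swap, then so is $\sigma v\to\sigma v'$. Whichever of $A,B$ a tie-breaking procedure retains at $E$, one of these two swaps replaces it entirely. This proves (B). The alternatives are exclusive because $k\ge2$.

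Conditions 1–3 were used only for odd degree at least 3. In that case Lemma 14 gives $\lambda(R)\ge k-1$ without them. ∎

## 6. Proof of Theorem 2

The rule $R_f$ is neutral and consistent. It is also candidate monotone: moving $c$ up cannot lower the score of a committee containing $c$, and cannot raise the score of any other committee.

**Additive $f$.** The rule is separable, so $\lambda\le1$. If $f$ is constant, then $\lambda=0$. Otherwise two one-voter elections have different outcomes. They are connected by swaps, so $\lambda=1$.

**Non-additive $f$ has degree at least 2.** Suppose the degree is at most 1. For disjoint transpositions $\tau,\tau'$ and any ranking $v$, the vector $(1-\tau)(1-\tau')v$ is then null. Its score function is constant and negated by $\tau$, so it is zero.

It follows that, for positions $a\ne b$, the difference
$$\delta(a,b)=f(T\cup\{a\})-f(T\cup\{b\})$$
is unchanged when one element of the $(k-1)$-set $T\subseteq[m]\setminus\{a,b\}$ is exchanged. So it is independent of $T$.

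Since $m\ge k+2$, we can choose $T$ to avoid any three given positions. This gives $\delta(a,b)+\delta(b,c)=\delta(a,c)$, and so $\delta(a,b)=\gamma(a)-\gamma(b)$ for some $\gamma$. Then $f(I)-\sum_{i\in I}\gamma(i)$ is constant. Absorbing the constant into $\gamma$ shows that $f$ is additive.

From now on $f$ is not additive.

**Case $m>2k$.** The proof of Theorem 1 gives $\lambda=k$.

**Case $m<2k$.** For $(m-k)$-sets $I$, put $f^*(I)=f([m]\setminus\{m+1-i:i\in I\})$. This is a non-additive committee scoring function. The winners of $R_{f^*}$ on the reversed votes are the complements of the winners of $R_f$. Complementation preserves $|W\setminus W'|$, so the previous case gives $\lambda=m-k$.

**Case $m=2k$, $f$ not self-dual.** Let $J_i$ be the 0/1 matrix on $\Omega$ of the relation $|W\setminus W'|=i$. Counting neighbours shows that $J_1J_i$ equals $(i+1)^2J_{i+1}$ plus an integer combination of $J_i$ and $J_{i-1}$. So the complementation matrix $J_k$ is a rational polynomial in $J_1$.

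On functions on $\Omega$, the sum of all transpositions acts as $J_1$ plus an integer multiple of the identity. Hence some rational combination $\theta$ of permutations acts on score functions as complementation.

For a ranking $v$, the score function of $v+\theta v$ is complement-invariant. It is nonconstant because $f$ is not self-dual. So the vectors with complement-invariant score functions form a nonzero invariant subspace $M'\subseteq M$.

Lemma 7 gives $q\in M'$ with $R(q)=P(\mu)$ for some $j$-matching $\mu$, where $j\ge1$. This family is closed under complementation, and $\chi_\mu(C\setminus W)=(-1)^j\chi_\mu(W)$. So $j$ is even. By Lemma 10, there is an election $E$ containing every ballot with $R(E)=\{A,B\}$ and $B=C\setminus A$.

Since $f$ is monotone and nonconstant, the top $k$ positions score strictly more than the bottom $k$. Follow a sequence of swaps from a ranking with $A$ on top to one with $B$ on top. Some swap in it, with difference $d$, strictly increases the score of $B$ minus that of $A$. For large $N$ we get $R(NE)=\{A,B\}$ and $R(NE+d)=\{B\}$. So $\lambda=k$.

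**Case $m=2k$, $f$ self-dual.** Subtract a constant from $f$ so that complementary committees always have opposite scores. If two complementary committees both win, then all scores are zero. So there is no disjoint tie. By Lemmas 7 and 10 the degree is odd, and Lemma 14 gives $\lambda\ge k-1$.

Now $\lambda=k$ holds exactly when some swap, with difference $d$, leads from an election where some $A$ wins to one where $B=C\setminus A$ is the only winner. In that event $B$ has the minimum score before the swap and the strict maximum after it. So $B$ uniquely maximizes the score of $d$.

Conversely, if $B$ uniquely maximizes the score of $d$, then $R(u)=\Omega$ and $R(u+d)=\{B\}$, so $\lambda=k$. Up to renaming candidates, the score functions of swaps are the functions $I\mapsto f(t_iI)-f(I)$. This proves the stated criterion.

**The exception occurs.** Let $k\ge3$ be odd and $m=2k$. Put $f(I)=1$ if $|I\cap[k]|>k/2$, and $f(I)=0$ otherwise. So a voter is satisfied when a majority of the committee comes from her top half.

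This $f$ is self-dual. It is not additive, since it is a non-affine function of $|I\cap[k]|$. The difference $f(t_iI)-f(I)$ vanishes for $i\ne k$, and for $i=k$ it has $\binom{k-1}{(k-1)/2}^2>1$ maximizers. So the level is $k-1$. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 3.* Choose $i$ with $\omega_i\ne\omega_{i+1}$. Take a ballot $v$ of size $k$ that contains $a_1,a_2$ and avoids $b_1,b_2$. Take a committee $W$ that contains $a_1,a_2$, avoids $b_1,b_2$, and has $|W\cap v|=i+1$.

At $(1-\tau_1)(1-\tau_2)v$, the score of $W$ is $\omega_{i+1}-\omega_i\ne0$, and $\tau_1W$ has the opposite score. So this vector is not null, the degree is at least 2, and (B) holds.

Some addition of an approval has nonzero difference in $M$. Otherwise all ballots would be equal in $M$, which forces $M=0$. The reverse removal has nonzero difference too. Both change the outcome of $u$, so (B) applies to both. ∎

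*Proof of Corollary 4.* By Theorem 1, the rule is separable at $(m,k)$ and has level at most 1. So the algorithm of [1, Theorem 6] finds one winner $W$. It starts from an election with a known winner and reaches the $n$-voter election $E$ by $O(nm^2)$ swaps. After each swap it moves to a best committee that differs from the current one in at most one member.

Next, test every single exchange in $W$ to see whether it preserves the score. Let $F$ consist of the members of $W$ that no such exchange removes. Let $H$ consist of $W$ and all candidates that some such exchange inserts. Since the winners are the top-$k$ sets of a weak order on $C$, they are exactly the committees between $F$ and $H$. ∎

## 8. Limits of the results

Consistency cannot be dropped from Theorem 1, because of the hybrid rules of [1, Proposition 5]. Neutrality cannot be dropped either. Electing $k-\ell$ fixed candidates and filling the other $\ell$ seats by Chamberlin–Courant on the remaining candidates gives level $\ell$. The bound $m>2k$ is sharp by Theorem 2.

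The elections constructed here may have very many voters, and we make no claim about small electorates.

One case is not fully resolved. For a non-separable rule with $2k<m<4k-4$ that satisfies neither condition 2 nor condition 3, we prove only that the level is $k-1$ or $k$.
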